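\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Lyapunov exponents and eigenvalues of curvature]
{Lyapunov exponents and eigenvalues of curvature of the Hodge bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lyapunov exponents $\lambda_i$ of the Hodge bundle over a Teichm\"uller curve need not be dominated by the averaged eigenvalues $\eps_i$ of its curvature. For infinitely many $g$ there is a Teichm\"uller curve in $\M_g$, generated by a holomorphic quadratic differential, with
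\[
\lambda_1+\cdots+\lambda_k>\eps_1+\cdots+\eps_k
\]
for some $k$. If simple poles are allowed, this already happens in genus two. The comparison was left open by Yu and by Yu and Zhang. We also show that the factor $2$ in the known bound $\lambda_1\leq2\eps_1$ is optimal for real variations of Hodge structure of weight one.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hyperbolic Riemann surface of curvature $-4$ and finite area $|X|$. Let $V$ be a polarised real variation of Hodge structure of weight one on $X$, with Hodge bundle $\E$ of rank $g$. The main example is the first cohomology of the family of curves over a Teichm\"uller curve. Parallel transport along the geodesic flow has nonnegative Lyapunov exponents $\lambda_1\geq\cdots\geq\lambda_g$.

The Hodge metric on $\E$ has semipositive curvature. At each point we order the eigenvalues of the curvature, and regard them as $2$-forms $\Lambda_1\geq\cdots\geq\Lambda_g\geq0$. Their averages are
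\[
\eps_i:=\frac1{|X|}\int_X\Lambda_i .
\]
With the normalisation of Section~\ref{sec:background}, the formula of Kontsevich and Forni~\cite{Kontsevich,Forni,EKZ} reads
\begin{equation}\label{eq:sum}
\lambda_1+\cdots+\lambda_g=\eps_1+\cdots+\eps_g .
\end{equation}

For decreasing sequences write $a\preceq b$ if $a_1+\cdots+a_k\leq b_1+\cdots+b_k$ for all $k$. Let $w$ be the sequence of normalised Harder--Narasimhan slopes of $\E$. For Teichm\"uller curves, Yu~\cite{Yu} proved $w\preceq\eps$ and obtained $\lambda\preceq2\eps$ from the variational formulas of Forni. He conjectured $w\preceq\lambda$, which was proved by Eskin, Kontsevich, M\"oller and Zorich~\cite{EKMZ}. The remaining question is whether
\begin{equation}\label{eq:question}
\lambda\preceq\eps .
\end{equation}
Yu and Zhang~\cite[Section~1.5]{YZ} recently bounded $\lambda$ by the average Cartan spectrum, which dominates $\eps$, and they record \eqref{eq:question} as open. We show that it is false.

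\begin{theorem}\label{thm:main}
For infinitely many $g$ there is a Teichm\"uller curve in $\M_g$, generated by a holomorphic quadratic differential, whose Hodge bundle satisfies
\[
\lambda_1+\cdots+\lambda_k>\eps_1+\cdots+\eps_k
\]
for some $k$.
\end{theorem}

With marked points, the failure occurs in the smallest genus allowed by \eqref{eq:sum}.

\begin{theorem}\label{thm:two}
There is a Teichm\"uller curve, generated by a quadratic differential with at most simple poles on a curve of genus two, whose Hodge bundle satisfies $\lambda_1>\eps_1$.
\end{theorem}

\begin{corollary}\label{cor:origami}
There is a square-tiled translation surface whose Teichm\"uller curve carries a rational direct summand of the Hodge bundle, of rank two, with $\lambda_1>\eps_1$.
\end{corollary}

For general variations we determine the best constant that is independent of the rank.

\begin{theorem}\label{thm:factor}
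Let $g\geq2$ and $c<2g/(g+1)$. There is a polarised real variation of Hodge structure of weight one on a once-punctured compact Riemann surface, with Hodge bundle of rank $g$, such that $\lambda_1>c\,\eps_1$. Hence the factor $2$ in $\lambda\preceq2\eps$ cannot be lowered for such variations.
\end{theorem}

The idea behind Theorem~\ref{thm:two} is to compare two rates. We start from a pencil of genus two curves whose Jacobians are isogenous to the square of an elliptic curve, so that $\Lambda_1=\Lambda_2$. One of its singular fibres has two cusps. We deform the pencil so that this fibre splits into two cuspidal fibres at distance $|\delta|$. The curvature barely changes:
\[
\int(\Lambda_1-\Lambda_2)=O(|\delta|^{1/6}).
\]
A loop passing between the two fibres has new monodromy, and Harnack's inequality shows that it raises $|X|\lambda_1$ by at least a fixed power of $1/\log(1/|\delta|)$. This is the larger effect. Belyi's theorem then turns the pencil into a Teichm\"uller curve. For Theorem~\ref{thm:main} we remove the poles by a cyclic triple cover, chosen so that the new curvature eigenvalues are either zero or large on most of the base.

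The harmonic measures below go back to Garnett~\cite{Garnett}, and were applied to Lyapunov exponents of flat bundles in~\cite{DD,DaD,YZ}. The use of Belyi maps to produce covers with four branch points follows Diaz, Donagi and Harbater~\cite{DDH}. The estimate in Section~\ref{sec:poles} is a sampling and interpolation argument in the style of~\cite{BO}.

Our quadratic differentials are not squares. We do not decide \eqref{eq:question} for the \emph{full} Hodge bundle of a Teichm\"uller curve generated by an abelian differential. Corollary~\ref{cor:origami} does not settle that case, because the pointwise ordering of the $\Lambda_i$ mixes the direct summands.

\section{Curvature and harmonic families}\label{sec:background}

Let $t$ be a local coordinate with Euclidean area form $dA$, and let $\tau(t)$ be a period matrix of $V$. In a suitable orthonormal frame of $\E$, the second fundamental form is the symmetric matrix
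\begin{equation}\label{eq:B}
B=\tfrac12(\im\tau)^{-1/2}\,\tau'\,(\im\tau)^{-1/2}.
\end{equation}
The $\Lambda_i$ are the eigenvalues of $B^*B$ multiplied by $dA$. They do not depend on the coordinate or on a metric on the base. By the Schwarz lemma, $\Lambda_1$ is at most the hyperbolic area form.

For $0\neq v\in V_t$, let $\omega\in\E_t$ be a unit vector whose real part is proportional to $v$, and set
\[
\Phi(v)=\bigl(2|B\omega|^2-|\omega^TB\omega|^2\bigr)dA,
\qquad
\Psi(v)=\bigl(|B\omega|^2-|\omega^TB\omega|^2\bigr)dA .
\]
These depend only on the class of $v$ in the real projective space $\PP(V_t)$, and
\begin{equation}\label{eq:PhiPsi}
\Psi\geq0,\qquad \Lambda_g+\Psi\leq\Phi\leq2\Lambda_1 .
\end{equation}
Forni's formula~\cite{Forni} for the Hodge norm of a flat section is
\begin{equation}\label{eq:forni}
(\Delta\log\|v\|)\,dA=2\Phi(v).
\end{equation}
To check the normalisation, choose a symplectic basis with $\|v\|^2=e^T(\im\tau)^{-1}e$ for a real vector $e$, and with $\im\tau=I$ at the given point, and differentiate twice. The first derivative also shows that $\log\|v\|$ is $1$-Lipschitz for the hyperbolic metric.

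A \emph{harmonic family} is a family of probability measures $\nu_t$ on $\PP(V_t)$ such that $t\mapsto\nu_t(\varphi)$ is harmonic in every local flat trivialisation, for every continuous function $\varphi$ on the fibre.

\begin{lemma}\label{lem:harmonic}
Suppose that $V$ is defined on a Riemann surface $U$ of finite type, and let $X\subset U$ be hyperbolic with finite complement. There is a harmonic family on $U$ such that the top exponent of $V$ over $X$ satisfies
\[
|X|\lambda_1\geq\int_U\nu_t(\Phi).
\]
\end{lemma}

\begin{proof}
Uniformise $X$ by the unit disc. Choose the image $t_*$ of the centre so that almost every geodesic from $t_*$ is Oseledets generic. Fix a flat section $v\neq0$ on the disc and put $G_R(z)=\log^+(\tanh R/|z|)$. Define measures
\[
\nu^R_t=\frac{|X|}{\pi R}\sum_{z\mapsto t}G_R(z)\,\delta_{[v(z)]}.
\]
By \eqref{eq:forni} and Jensen's formula, $\int_X\nu^R_t(\Phi)$ is $|X|/R$ times the mean of $\log\|v(z)\|-\log\|v(0)\|$ over the hyperbolic circle of radius $R$. Oseledets' theorem and the Lipschitz bound give
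\[
\limsup_{R\to\infty}\int_X\nu_t^R(\Phi)\leq|X|\lambda_1 .
\]
Jensen's formula for $-\frac12\log(1-|z|^2)$ shows that the integral of $\nu^R_t(1)$ against hyperbolic area is $|X|\log(\cosh R)/R$, which tends to $|X|$.

Pass to a vague limit on the total space of $\PP(V)$. The measure $\Delta G_R$ has total variation $4\pi$. In a local flat trivialisation, the Laplacian of $\nu^R_t(\varphi)$ therefore has total variation $O(1/R)$. Hence the limit is given by measures $\nu_t$ for which each $\nu_t(\varphi)$ is harmonic.

The function $\nu^R_t(1)$ has compact support and is subharmonic away from $t_*$. By the mean value inequality and the maximum principle, it is bounded uniformly in $R$ outside a neighbourhood of $t_*$. Thus no mass escapes into the cusps. The nonnegative harmonic function $\nu_t(1)$ is constant on $X$, so it equals $1$. Bounded harmonic functions extend across $U\setminus X$. Finally, $\Phi$ is continuous and nonnegative, so the inequality passes to the limit.
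\end{proof}

We will use the following standard source of Teichm\"uller curves. Let $\beta:\PP^1\to\PP^1$ be a Belyi map, that is, a map branched only over $0,1,\infty$. Put $X=\PP^1\setminus\beta^{-1}\{0,1,\infty\}$. Suppose that $\pi_t:C_t\to\PP^1$, for $t\in X$, is a holomorphic and topologically locally trivial family of covers branched only over $0,1,\infty,\beta(t)$. Set
\begin{equation}\label{eq:q}
q_t=\pi_t^*\frac{dz^2}{z(z-1)(z-\beta(t))}.
\end{equation}
The surface $X$ is a finite unramified cover of $\M_{0,4}$. Pulling back complex structures identifies the Teichm\"uller space of the four-pointed sphere with the Teichm\"uller disc of $q_t$. Thus $X$ is a Teichm\"uller curve, with the poles of $q_t$ as marked points. Here we do not distinguish a Teichm\"uller curve from its finite unramified covers, which have the same $\lambda$ and $\eps$.

\section{A pencil of curves of genus two}\label{sec:pencil}

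Let $(a,b)$ be a point of the conic $3a^2+b^2+6b+1=0$ close to $(2/\sqrt3,-1)$. Put
\[
p=\frac{6a(1+b)}{1+b^2},\qquad
P=x^2+px+1,\qquad
Q=x^2+\Bigl(3a-\frac p2\Bigr)x-b^2,
\]
and let $R=x^2+ax+b$ and $h=P^2Q/x^3$. Expanding and using the equation of the conic gives
\[
h'=\frac{3PR^2}{x^4}.
\]
So $h$ has degree six and its critical values are $0,\infty,t_1,t_2$, where $t_i=h(x_i)$ and $x_1,x_2$ are the roots of $R$.

At the central parameter we have $x_1=1/\sqrt3$, $x_2=-\sqrt3$ and
\begin{equation}\label{eq:central}
h=(R/x)^3+t_0,\qquad t_1=t_2=t_0:=\frac{64}{3\sqrt3}.
\end{equation}
Along the conic at this point, $da=-\frac a2\,db$ and $dp=3a\,db$. It follows that $d\log t_1=3\,db$ and $d\log t_2=-5\,db$. Hence
\[
\delta:=t_1-t_2
\]
is a local coordinate on the conic. We study the smooth curves of genus two
\begin{equation}\label{eq:pencil}
C_t:\quad y^2=P^2Q-tx^3,\qquad t\in U_\delta:=\CC\setminus\{0,t_1,t_2\}.
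\end{equation}
Let $V=H^1(C_t,\RR)$, which we identify with homology.

\begin{lemma}\label{lem:split}
For $\delta=0$ there is an isomorphism $V\cong H\oplus H$ of variations of Hodge structure, preserving the polarisation up to a constant, where $H$ comes from a nonisotrivial family of curves of genus one. In particular $\Lambda_1=\Lambda_2$. At a point where $\Lambda_1\neq0$, we have $\Psi(v_1,v_2)=0$ if and only if $v_1$ and $v_2$ are linearly dependent over $\RR$.
\end{lemma}

\begin{proof}
Put $u=R/x=x-1/x+a$ and $c_\pm=a\pm2i=(4/\sqrt3)e^{\pm i\pi/3}$. Then $(x\mp i)^2/x=u-c_\pm$. By \eqref{eq:central}, the functions $u$ and $Y=y(x\mp i)/x^2$ define double covers
\[
\pi_\pm:C_t\longrightarrow E_\pm,\qquad E_\pm:\ Y^2=(u^3+t_0-t)(u-c_\pm).
\]
These are the quotients by the two lifts of $x\mapsto-1/x$, so they split $V$ orthogonally. With $\rho=e^{2\pi i/3}$, the map $(u,Y)\mapsto(\rho u,\rho^2Y)$ is an isomorphism $E_-\to E_+$. The family $E_+$ acquires a node at $t=0$, so it is nonisotrivial.

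Now $B$ is scalar. For a unit vector $\omega=(\omega_1,\omega_2)$ we get
\[
\Psi=(1-|\omega_1^2+\omega_2^2|^2)\Lambda_1=4\im(\omega_1\bar\omega_2)^2\Lambda_1,
\]
which proves the last assertion.
\end{proof}

Fix a small disc $D=\{|t-t_0|<r\}$. For small $\delta$, the preimage $h^{-1}(D)$ consists of two discs $D_1\ni x_1$ and $D_2\ni x_2$, and $h-t_i$ is the cube of a coordinate $\xi$ on $D_i$. The part of $C_t$ over $D_i$ is the one-holed torus $y^2=\xi^3-(t-t_i)$, after rescaling $y$. The homology groups of these two tori give an orthogonal splitting $V=V_1\oplus V_2$ over $D\cap U_\delta$.

Let $M$ be the monodromy along a fixed circle in $D$ enclosing $t_1$ and $t_2$. It does not depend on $\delta$. On each $V_i$ it is the monodromy of an ordinary cusp, so $M^2-M+1=0$. For $\delta\neq0$, a simple positive loop in $D$ enclosing $t_1$ but not $t_2$ has monodromy
\[
T=M|_{V_1}\oplus\mathrm{id}_{V_2}.
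\]
This operator is also independent of $\delta$, so we may compare it with the splitting of Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:twist}
For every nonzero $v\in H\oplus H$ there is $k\in\{0,\ldots,4\}$ such that the two components of $T^kv$ are linearly independent over $\RR$.
\end{lemma}

\begin{proof}
Take $\delta=0$. Identify $H$ with $\CC$ so that $M$ acts by $\zeta=e^{i\pi/3}$.

The function $u$ maps $D_1$ isomorphically onto a disc about $0$ that misses $c_\pm$. So $\pi_\pm$ identify the torus over $D_1$ with the parts of $E_\pm$ over this disc. Our isomorphism $E_-\to E_+$ covers the rotation $u\mapsto\rho u$. Hence $V_1$ is the graph of an automorphism $\mu$ of $H$, induced by a lift of a rotation of order three. We have $\mu^3=\pm1$. The rotation permutes the three branch points cyclically, so $\mu$ is nontrivial modulo two and $\mu\neq\pm1$.

Since $V_1$ is $M$-invariant, $\mu$ is complex linear. It is therefore a sixth root of unity with $\mu^2\notin\RR$, and
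\[
V_1=\CC(1,\mu),\qquad V_2=\CC(1,-\mu).
\]
As $T^3$ is $-1$ on $V_1$ and $1$ on $V_2$, we find
\[
T^3(z_1,z_2)=-(\mu^{-1}z_2,\mu z_1).
\]
If both $v=(z_1,z_2)$ and $T^3v$ have dependent components, then $z_1\bar z_2$ and $\mu^2z_1\bar z_2$ are real. This forces $z_1z_2=0$.

If the lemma failed for $v$, then both $v$ and $Tv$ would have a zero coordinate. But
\[
T=\frac12\begin{pmatrix}\zeta+1&\mu^{-1}(\zeta-1)\\ \mu(\zeta-1)&\zeta+1\end{pmatrix}
\]
has no zero entry.
\end{proof}

\section{The failure of domination in genus two}

We first show that the two eigenvalues of curvature stay close.

\begin{lemma}\label{lem:close}
As $\delta\to0$,
\[
\int_{U_\delta}(\Lambda_1-\Lambda_2)=O(|\delta|^{1/6}).
\]
\end{lemma}

\begin{proof}
Write $B_\delta$ for the matrix \eqref{eq:B}. The singular values of $B_0$ are equal, and singular values are $1$-Lipschitz in the operator norm. Thus
\begin{equation}\label{eq:lip}
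\Lambda_1-\Lambda_2\leq4\|B_\delta\|\,\|B_\delta-B_0\|\,dA .
\end{equation}

On a compact subset of $\CC\setminus\{0,t_0\}$ the period matrix is holomorphic in $(t,\delta)$, and the contribution is $O(|\delta|)$.

At $t=\infty$ the monodromy has order three, as one sees by rescaling $u$ in the equation of $E_\pm$. The period map is then single valued in $(t^{-1/3},\delta)$. It extends holomorphically to $t^{-1/3}=0$, because Siegel space is isomorphic to a bounded convex domain. The contribution is again $O(|\delta|)$.

At $t=0$ the monodromy is a nontrivial unipotent on each copy of $H$. In a suitable real symplectic basis, the nilpotent orbit theorem~\cite{Schmid} gives
\[
\tau=\frac{\log t}{2\pi i}\,I+S(t,\delta),
\]
with $S$ holomorphic near $(0,0)$. Put $\varrho=(|t|\log(1/|t|))^{-1}$. Then $\|B_\delta\|=O(\varrho)$ and $\|B_\delta-B_0\|=O(|\delta|\varrho)$. Since $\varrho^2$ is integrable, the contribution is $O(|\delta|)$.

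Near $(t_0,0)$, the functions $t-t_1$ and $t-t_2$ are coordinates on the $(t,\delta)$-plane. The monodromies around the two axes have order six. As at infinity, it follows that $\tau$ is a holomorphic map from a polydisc to Siegel space in the variables $z_i=(t-t_i)^{1/6}$. Hence
\[
\|B_\delta\|=O\bigl(|t-t_1|^{-5/6}+|t-t_2|^{-5/6}\bigr).
\]
We have $t_i-t_0=O(|\delta|)$, so the integral of $\Lambda_1$ over $|t-t_0|\leq|\delta|^{1/2}$ is $O(|\delta|^{1/6})$. Outside this disc we can choose the roots so that
\[
z_i=(t-t_0)^{1/6}\bigl(1+O(|\delta|^{1/2})\bigr).
\]
Then $\|B_\delta-B_0\|=O(|\delta|^{1/2}|t-t_0|^{-5/6})$, and \eqref{eq:lip} bounds the remaining contribution by $O(|\delta|^{1/2})$.
\end{proof}

The new monodromy has a much larger effect.

\begin{lemma}\label{lem:gain}
There is $c>0$ such that, for all small $\delta\neq0$, every harmonic family on $U_\delta$ satisfies
\[
\int_{U_\delta}\nu_t(\Psi)\geq c\,\bigl(\log(1/|\delta|)\bigr)^{-16}.
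\]
\end{lemma}

\begin{proof}
Choose a point with $|t-t_0|=r/10$ at which $B_0\neq0$. By Lemmas~\ref{lem:split} and~\ref{lem:twist} and compactness of $\PP(V_t)$, there are a small disc $D_*$ about this point and $c_1>0$ with
\begin{equation}\label{eq:orbit}
\sum_{k=0}^4\Psi(T^kv)\geq c_1\,dA
\end{equation}
for all $t\in D_*$, all small $\delta$ and all $v\neq0$. We may assume $|t-t_1|\leq r/8$ on $D_*$.

Fix $t\in D_*$ and a continuous $\varphi\geq0$ on $\PP(V_t)$. Transport $\varphi$ flatly and integrate against the harmonic family. This gives a nonnegative harmonic function on the universal cover of $U_\delta$. We follow it along a loop with monodromy $T$.

First move radially towards $t_1$ as far as the point $t'$ with $|t'-t_1|=4|\delta|$. The annulus about $t_1$ with radii $|\delta|$ and $r/2$ lies in $U_\delta$. In the logarithmic coordinate, its universal cover is a strip of width $L=\log(r/(2|\delta|))$. The lifts of $t$ and $t'$ lie in a disc of diameter $L$ inscribed in the strip, at distance at least $1$ from its boundary. By Harnack's inequality, the values at $t$ and $t'$ differ by a factor of at most $L^2$.

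Next go from $t'$ around $t_1$ alone. In the coordinate $(t-t_1)/\delta$, this can be done along a path of bounded length in a fixed compact subset of $\{|z|<5\}\setminus\{0,-1\}$. The value changes by a factor of at most an absolute constant $C$. Finally, return radially to $t$. The same bounds hold for the reversed loop, so
\[
\nu_t(\varphi\circ T)\leq CL^4\,\nu_t(\varphi).
\]
Integrating \eqref{eq:orbit} against $\nu_t$ now gives $c_1\,dA\leq5(CL^4)^4\nu_t(\Psi)$ on $D_*$. As $\Psi\geq0$ everywhere, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:gap}
For every sufficiently small $\delta\neq0$ there is $\kappa>0$ such that, for every $X\subset U_\delta$ with finite complement, the exponents of $V$ over $X$ satisfy
\[
|X|\lambda_1\geq\int_{U_\delta}\Lambda_1+\kappa,
\qquad
|X|\lambda_2\leq\int_{U_\delta}\Lambda_2-\kappa .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:harmonic} and \eqref{eq:PhiPsi} give
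\[
|X|\lambda_1-\int\Lambda_1\geq\int\nu_t(\Psi)-\int(\Lambda_1-\Lambda_2).
\]
By Lemmas~\ref{lem:close} and~\ref{lem:gain}, the right side is at least
\[
\kappa:=c\,(\log(1/|\delta|))^{-16}-C|\delta|^{1/6},
\]
with $c$ and $C$ independent of $X$ and $\delta$. This is positive for small $\delta$. The second inequality follows from \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} and Corollary~\ref{cor:origami}]
Choose $(a,b)$ algebraic with $\delta$ as in Proposition~\ref{prop:gap}. By Belyi's theorem~\cite{Belyi} there is a Belyi map $\beta:\PP^1\to\PP^1$ sending $0,\infty,t_1,t_2$ into $\{0,1,\infty\}$. The double cover $x:C_t\to\PP^1$ is branched over $h^{-1}(t)$. Hence $\beta\circ h\circ x$ is branched only over $0,1,\infty,\beta(t)$. By Section~\ref{sec:background}, $X=\PP^1\setminus\beta^{-1}\{0,1,\infty\}$ is a Teichm\"uller curve. Proposition~\ref{prop:gap} gives $\lambda_1>\eps_1$.

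The differential \eqref{eq:q} is not a square, since otherwise $\lambda_1=\eps_1=1$. Its orientation double cover is a cover of a torus branched only over the $2$-torsion points. It therefore lies in the $\mathrm{GL}_2^+(\RR)$-orbit of a square-tiled surface. The invariant part of its cohomology is $V$, which proves the corollary.
\end{proof}

\section{Removing the poles}\label{sec:poles}

Keep $\delta$ fixed, and let $\beta$ be any Belyi map as in the last proof. Put $f=\beta\circ h\circ x$ and $s=\beta(t)$. When $s^{10}\neq0,1,\infty$, let $\widetilde C_t\to C_t$ be the smooth cyclic triple cover
\[
\tilde y^{\,3}=(f^{10}-1)(f^{10}-s^{10}).
\]
The map $f^{10}:\widetilde C_t\to\PP^1$ is branched only over $0,1,\infty,s^{10}$. Its ramification indices are divisible by $10$ over $0$ and $\infty$, and by $3$ over $1$ and $s^{10}$. Since $t\mapsto\beta(t)^{10}$ is a Belyi map, the curves $\widetilde C_t$ form a Teichm\"uller curve generated by a \emph{holomorphic} quadratic differential.

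Its Hodge bundle is $\E\oplus\E'\oplus\E''$. Here $\E$ comes from $C_t$, and the forms in $\E'$ and $\E''$ transform like $\tilde y^{-1}$ and $\tilde y^{-2}$ respectively. The second fundamental form is invariant under the deck group. So it pairs $\E$ only with itself, and $\E'$ only with $\E''$.

\begin{lemma}\label{lem:large}
Let $K\subset\{s\in\CC:s^{10}\neq0,1\}$ be compact, and suppose that all ramification indices of $f$ are at most $e$. There is $c>0$, depending only on $K$ and $e$, such that in the coordinate $s$
\[
|B\omega|\geq c\|\omega\|\qquad\text{for all }s\in K\text{ and }\omega\in\E'.
\]
\end{lemma}

\begin{proof}
All constants below depend only on $K$ and $e$. In particular, they do not depend on $\deg f$. We work on the sphere with coordinate $z=f$. Let $A$ be the set of the nine nontrivial tenth roots of unity, and put
\[
S=sA,\qquad \Sigma=\{0,1,\infty,s\},\qquad F(z)=\prod_{p\in A\cup S}(z-p).
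\]
Pushed forward to the sphere, $\E'$ and $\E''$ are the spaces of $L^2$ holomorphic one-forms with values in two dual unitary local systems. As $f$ is unramified outside $\Sigma$, the local monodromies at $A\cup S$ are scalar. Thus we can write $\omega\in\E'$ and $\eta\in\E''$ as
\[
\omega=F^{-1/3}\varphi\,dz,\qquad \eta=F^{-2/3}\psi\,dz,
\]
where $\varphi$ and $\psi$ are holomorphic sections of dual unitary local systems on $\PP^1\setminus\Sigma$.

The trace of $\omega\eta$ is the integrable quadratic differential $(\varphi\cdot\psi)\,dz^2/F$. The deformation of $\widetilde C_t$ comes from moving each point $p\in S\cup\{s\}$ with velocity $p/s$. Pairing $\omega\eta$ with the Kodaira--Spencer class gives, up to a nonzero absolute constant,
\begin{equation}\label{eq:residue}
\eta^TB\omega=\sum_{p\in S\cup\{s\}}\frac ps\,\Res_p\frac{\varphi\cdot\psi}{F}\,dz .
\end{equation}

\emph{Sampling.} We claim that
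\begin{equation}\label{eq:sampling}
\|\omega\|^2\leq C\sum_{p\in S}|\varphi(p)|^2 .
\end{equation}
Suppose that $\|\omega\|=1$ and $|\varphi(p)|\leq r$ for all $p\in S$, with $r$ small. Since $\deg F=18$, the mean value inequality gives
\[
N(z):=|z(z-1)(z-s)|\,|\varphi(z)|\leq C(1+|z|)^8 .
\]
It also bounds the derivative of $\varphi$ near $S$. So $|\varphi|\leq Cr$ on the discs $|z-p|\leq r$ for $p\in S$.

Outside these discs, the function
\[
\log N(z)-\frac9{10}\sum_{p\in S}\log|z-p|
\]
is subharmonic. It extends across $0,1,s$, where it is bounded above. It tends to $-\infty$ at infinity because $81/10>8$. By the maximum principle it is at most $\log(Cr^{1/10})$. Hence $|\varphi|\leq Cr^{1/10}$ outside fixed small discs about $\Sigma$, and the integral of $|\omega|^2$ over that region is at most $Cr^{1/5}$.

The ramification indices of $\widetilde C_t$ over $\Sigma$ are at most $3e$. Expanding $\omega$ in power series upstairs shows that halving the radius of a small disc about a point of $\Sigma$ multiplies the integral of $|\omega|^2$ by at most $2^{-2/(3e)}$. The integral over the small discs is therefore bounded by a constant times the integral over the surrounding annuli. Thus $1\leq Cr^{1/5}$, so $r$ is bounded below. This proves \eqref{eq:sampling}.

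\emph{Interpolation.} Let vectors $\psi_p$ be given for $p\in S$. Extend them flatly to small disjoint discs and multiply by cutoff functions to obtain a smooth section $\psi_0$. Consider the weight
\[
W(z)=(1+|z|^2)^{-1}\prod_{p\in S\cup\{s\}}|z-p|^{-2}.
\]
The function $-\log W$ is subharmonic, with Laplacian at least that of $\log(1+|z|^2)$. H\"ormander's $L^2$ estimate holds for flat unitary bundles with a constant independent of the rank~\cite{Demailly}. It gives $\psi_1$ on $\PP^1\setminus\Sigma$ with
\[
\bar\partial\psi_1=\bar\partial\psi_0,\qquad
\int|\psi_1|^2W\,dA\leq C\sum_{p\in S}|\psi_p|^2 .
\]
The section $\psi=\psi_0-\psi_1$ is holomorphic. It satisfies $\psi(p)=\psi_p$, because $W$ is not integrable at $p$.

At infinity, $|F|^{-4/3}$ has order $|z|^{-24}$ and $W$ has order $|z|^{-22}$. Near $A\cup S$, the function $|F|^{-4/3}$ is integrable and $\psi$ is controlled by the mean value inequality. So $\psi$ defines $\eta\in\E''$ with $\|\eta\|^2\leq C\sum|\psi_p|^2$.

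Near $s$, both $\varphi$ and $\psi/(z-s)$ are square integrable. Hence $(\varphi\cdot\psi)/(z-s)$ is integrable, and the residue at $s$ in \eqref{eq:residue} vanishes.

Now choose $\psi_p$ with $|\psi_p|\leq C|\varphi(p)|$ so that the term at $p$ in \eqref{eq:residue} is $|\varphi(p)|^2$. Then $|B\omega|^2\geq C^{-1}\sum|\varphi(p)|^2$, and \eqref{eq:sampling} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
View $\PP^1$ as the quotient of the hexagonal torus by the rotation of order three, with cone points $0,1,\infty$ and flat area form $\sigma$. Multiplication by $m$ induces a Belyi map $\ell_m$. It sends $\{0,1,\infty\}$ into itself, has ramification indices $1$ and $3$, and satisfies $\ell_m^*\sigma=m^2\sigma$.

Apply the construction of this section to $\beta_m=\ell_m\circ\beta$. We obtain Teichm\"uller curves $X_m\subset U_\delta$ whose fibre genus $g$ tends to infinity. The ramification indices of $f$ are bounded independently of $m$.

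We keep the notation $\Lambda_1,\Lambda_2$ for the genus two family. Let $\Lambda'_m$ be the least eigenvalue of curvature on $\E'$. By Lemma~\ref{lem:large},
\[
\Lambda'_m\geq c_K\,m^2\beta^*\sigma\qquad\text{on }\beta_m^{-1}(K).
\]
The measure $\beta_*\Lambda_2$ is finite and absolutely continuous. By the Riemann--Lebesgue lemma on the torus, $(\beta_m)_*\Lambda_2$ converges weakly to a multiple of $\sigma$. For $K$ large, the complement of $\beta_m^{-1}(K)$ therefore has arbitrarily small $\Lambda_2$-measure for all large $m$. Since $\beta^*\sigma>0$ almost everywhere, it follows that for large $m$
\begin{equation}\label{eq:min}
\int\min(\Lambda_2,\Lambda'_m)>\int\Lambda_2-\kappa ,
\end{equation}
with $\kappa$ as in Proposition~\ref{prop:gap}.

Let $n'$ and $n''$ be the ranks of $\E'$ and $\E''$. By Lemma~\ref{lem:large}, $d=n''-n'$ is nonnegative. The curvature eigenvalues on $\E'\oplus\E''$ are those on $\E'$, each taken twice, together with $d$ zeros. So the sum of the $d+1$ smallest $\eps_i$ of $\widetilde C_t$ is the left side of \eqref{eq:min} divided by $|X_m|$.

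The complex local system containing $\E'$ preserves a Hermitian form of signature $(n',n'')$. Such a cocycle has at least $d$ zero exponents~\cite{FMZ}, and the same holds for its conjugate. Thus at least $d$ of the nonnegative exponents belonging to $\E'\oplus\E''$ vanish. The sum of the $d+1$ smallest $\lambda_i$ of $\widetilde C_t$ is therefore at most the second exponent of $V$ over $X_m$. By Proposition~\ref{prop:gap}, this is at most the right side of \eqref{eq:min} divided by $|X_m|$.

The total sums agree by \eqref{eq:sum}, so the theorem holds with $k=g-d-1$.
\end{proof}

\section{The factor two}

For real variations we can prescribe the second fundamental form directly. We will make it almost a multiple of a unitary matrix at most points, but isotropic on average.

\begin{lemma}\label{lem:forms}
Let $g\geq2$ and $\gamma>0$. There are a compact Riemann surface $Y$ of genus at least two and a symmetric $g\times g$ matrix $\theta\,dz$ of holomorphic one-forms on $Y$ such that
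\begin{equation}\label{eq:isotropic}
\int_Y\|\theta\|^2dA\leq1+\gamma,\qquad
\int_Y\bar\theta_{ab}\,\theta_{cd}\,dA=\frac{\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{g+1},
\end{equation}
where $\|\theta\|$ is the operator norm.
\end{lemma}

\begin{proof}
Let $U=A^TA$ with $A$ Haar distributed in $\mathrm U(g)$. By Schur's lemma, the mean of $\bar U_{ab}U_{cd}$ is the tensor in \eqref{eq:isotropic}. By Carath\'eodory's theorem, the same mean is obtained from finitely many symmetric unitary matrices $U_1,\ldots,U_m$, with positive weights $w_j$ of sum one. Necessarily $m\geq2$.

Let $Y$ be a smoothing of a chain of $m$ elliptic curves, and extend the invariant forms of the components to a frame of the Hodge bundle. As $Y$ approaches the chain, the Gram matrix of this frame tends to a diagonal matrix, and the $L^2$ mass of the $j$th form concentrates on the $j$th component. After orthogonalising and rescaling, we obtain orthogonal forms $\alpha_j$ with
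\[
\int|\alpha_j|^2=w_j,\qquad \int\Bigl(\sum_j|\alpha_j|\Bigr)^2\leq1+\gamma .
\]
Take $\theta\,dz=\sum_jU_j\alpha_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Take $Y$ and $\theta$ as in Lemma~\ref{lem:forms}, and let $X=Y\setminus\{p\}$. For $s>0$, a Hermitian metric $K$ on $\E=\mathcal O_X^g$ satisfying
\begin{equation}\label{eq:hitchin}
\partial_{\bar z}(K^{-1}\partial_zK)=-s\,K^{-1}\bar\theta\,\bar K^{-1}\theta
\end{equation}
defines a polarised real variation of weight one with second fundamental form $\sqrt s\,\theta$; see~\cite{Simpson}. Indeed, \eqref{eq:hitchin} says that the Chern connection on $\E\oplus\bar\E$ becomes flat when this Higgs field and its adjoint are added.

Fix a smooth area form $\sigma\,dA$ of mass one on $Y$. Let $G$ be a real function on $X$ with a logarithmic singularity at $p$ and $\partial_z\partial_{\bar z}G=-\sigma$. We look for a solution
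\[
K=e^{sG}k,\qquad k=k_0+su,
\]
where $k_0$ is a constant Hermitian matrix and $u$ is Hermitian of mean zero. Equation~\eqref{eq:hitchin} becomes
\[
\partial_z\partial_{\bar z}u-s\,(\partial_{\bar z}u)\,k^{-1}(\partial_zu)-\sigma k+e^{-2sG}\,\bar\theta\,\bar k^{-1}\theta=0 .
\]
For small $|s|$, the left side is a $C^1$ map of $(s,k_0,u)$ with values in $L^2$, where $u$ ranges in the Sobolev space $W^{2,2}(Y)$.

At $s=0$ and $k_0=I$ there is a solution $u$, because $\int\bar\theta\theta\,dA=I$. The derivative in $(k_0,u)$ there is
\[
(\dot k,\dot u)\longmapsto\partial_z\partial_{\bar z}\dot u-\sigma\dot k-\bar\theta\,\dot k^{T}\theta .
\]
By \eqref{eq:isotropic}, the integral of this expression is
\[
-\dot k-\frac{\dot k+(\tr\dot k)I}{g+1},
\]
which is an invertible function of $\dot k$. The Laplacian is invertible on functions of mean zero, so the derivative is an isomorphism. The implicit function theorem gives solutions for small $s>0$, with $k\to I$ uniformly as $s\to0$. By elliptic regularity, the convergence is smooth on compact subsets of $X$.

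In an orthonormal frame, $B=\sqrt s\,e^{-sG}\,\bar k^{-1/2}\theta k^{-1/2}$. Dominated convergence gives
\[
\lim_{s\to0}\frac{|X|\eps_1}s=\int_Y\|\theta\|^2dA\leq1+\gamma .
\]

Identify $V$ with $X\times\CC^g$ by taking real parts. As $s\to0$, the flat connections converge locally uniformly to the trivial one. Bounded harmonic functions form a normal family. Hence the harmonic families of Lemma~\ref{lem:harmonic} converge along subsequences to harmonic families for the trivial connection. Bounded harmonic functions on $X$ are constant, so each limit is a single probability measure $\nu$. Along such a subsequence, Fatou's lemma and \eqref{eq:isotropic} give
\[
\liminf\frac{|X|\lambda_1}s\geq
\int\!\!\int_Y\bigl(2|\theta\omega|^2-|\omega^T\theta\omega|^2\bigr)dA\,d\nu(\omega)
=2-\frac2{g+1}.
\]
Choose $\gamma$ with $c(1+\gamma)<2g/(g+1)$. Then $\lambda_1>c\,\eps_1$ for suitable small $s$.
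\end{proof}

\end{document}
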